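\documentclass[10pt,leqno,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\Ycal}{\mathcal Y}
\newcommand{\Zcal}{\mathcal Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Global solutions of a wave-Klein-Gordon system in two spatial dimensions: the undifferentiated repulsive coupling}
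\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study wave-Klein-Gordon systems in $\RR^{2+1}$ in which the wave is driven by the square of the Klein-Gordon field and enters its mass without any derivative. The basic example is $\Box u=v^2$, $\Box v+v+uv=0$. When the interaction is repulsive, we prove that all small, smooth, compactly supported data give global decaying solutions. No symmetry is assumed. The decay is not that of the linear equations. On the hyperboloid of radius $s$ the maximal amplitude of $v$ is asymptotic to a constant times $s^{-1}(\log s)^{-1/2}$, and the constant is the same for all solutions with $v\not\equiv0$. The energy of $v$ tends to infinity, and the uniform bound $|v|\leq Ct^{-1}$ fails.
\end{abstract}

\section{Introduction}
\subsection{The model problem}
Let $\Box=\del_t^2-\del_1^2-\del_2^2$ and $Q_0(v,v)=(\del_tv)^2-(\del_1v)^2-(\del_2v)^2$. We consider real solutions in $\RR^{2+1}$ of
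\begin{equation}\label{main}
\left\{
\begin{aligned}
&\Box u=a(u)v^2+b(u)Q_0(v,v),\\
&\Box v+m(u)^2v=0,
\end{aligned}
\right.
\end{equation}
where $a,b,m$ are smooth, $m>0$ and $m(0)=1$. Our structural assumption is
\begin{equation}\label{sign}
\mu:=\frac{dm}{du}(0)\,\big(a(0)+b(0)\big)>0.
\end{equation}
It says that a concentration of $v$ raises the mass around it, and so repels nearby wave packets.

There are two main examples. The first is the model of the Einstein-Klein-Gordon equations whose small solutions in $\RR^{3+1}$ were constructed by LeFloch and Ma \cite{LM} and by Ionescu and Pausader \cite{IP}; see also Q.~Wang \cite{Wang}. With Lorentz invariant coefficients this model reads
$$
\Box u=av^2+bQ_0(v,v),\qquad \Box v+v=c\,u\,\Box v,
$$
so that $m^2=(1-cu)^{-1}$ and $\mu=c(a+b)/2$. The second is the Yukawa system
\begin{equation}\label{yukawa}
\Box u=v^2,\qquad \Box v+v+uv=0,
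\end{equation}
for which $\mu=1/2$. (Only the values of $m$ near $u=0$ matter.) System \eqref{yukawa} is Lagrangian, with kinetic terms of opposite signs. Small data results for such ``ghost'' theories are reviewed by Held \cite{Held}. They need interactions that are dominated by the linear decay, which is not the case here.

\subsection{Differentiated v.s. undifferentiated couplings}
In two dimensions, global existence is known for several classes of quadratic wave-Klein-Gordon systems. Stingo \cite{Stingo} treated quasilinear null forms, and Dong, Ma and Yuan \cite{DMY} semilinear ones. Ma \cite{Ma} allowed general quadratic Klein-Gordon terms in the wave equation, the so-called strong coupling, with a null form in $\del u$ as source of the Klein-Gordon equation. For $\Box u=v^2$, Dong and Wyatt \cite{DW} removed this null condition. Strong couplings in divergence form were treated by Duan and Ma \cite{DM} and in \cite{DW}. In these results the Klein-Gordon equation sees only derivatives of the wave generated by $v^2$, and $v$ decays at the linear rate.

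The difficulty of \eqref{main} can be read from homogeneity. If $v$ has size $t^{-1}$, then $u$ is homogeneous of degree zero inside the light cone and does not decay; compare the bounds obtained from Poisson's formula in \cite{Ma}. The $L^2$ norm of $uv$ then misses integrability by a full power of $t$. In $\RR^{3+1}$ the same term only corrects the phase of $v$. In $\RR^{2+1}$ it changes the velocities of the wave packets by amounts that do not converge. To our knowledge, no global decay result was available for \eqref{main} when $\mu\neq0$.

\subsection{Expansion v.s. shear}
This subsection is heuristic. Let $s=\sqrt{t^2-|x|^2}$ and $\tau=\log s$. Write $v$ as $s^{-1}\sqrt{2\rho}$ times an oscillating factor, and put $\varphi=\log m(u)$. To leading order, $\rho$ obeys an equation on the hyperbolic plane of velocities:
\begin{equation}\label{aggregation}
\del_\tau\rho=\dv(\rho\nabla\varphi),\qquad -\Delta\varphi=\mu\rho.
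\end{equation}
The Euclidean version describes spreading by a Newtonian potential; see \cite{BLL}. Along the trajectories, $\rho=q/(1+\mu q\tau)\leq1/(\mu\tau)$, where $q$ is the initial density. Thus the expansion of the flow produces the missing decay.

For \eqref{aggregation} to remain valid, the shear of the flow must not focus the trajectories. This is guaranteed if the shear is small in $L^2(d\tau)$. The shear is a singular integral of $\rho$, and $\rho$ is regular only below the scale $\Lambda^{-1}$, where $\Lambda$ is the distortion of the flow. A logarithmic estimate as in \cite{BKM} gives
$$
\frac{d}{d\tau}\log\Lambda\ \leq\ \text{shear}\ \leq\ \frac{c_*}{\tau}\log\Lambda+\text{lower order terms}.
$$
So the shear is of order $\tau^{c_*-1}$ at most, and we need $c_*<1/2$. Smallness of the data does not help, because the bound $1/(\mu\tau)$ does not depend on the data. The main observation of this article is that, for the full retarded potential, the positivity of $\rho$ allows
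$$
c_*=\frac{2}{\sqrt{27}}<\frac25.
$$

We do not use \eqref{aggregation} in the proof. We work in geodesic coordinates of the Minkowski metric multiplied by $m(u)^2$. This adapts the hyperboloidal method \cite{Kl,LM} to the solution, in the spirit of the intrinsic hyperboloids of \cite{Wang} and the Gaussian gauge of J.~Wang and Yuan \cite{WY}. As in \cite{CK}, the Raychaudhuri and Codazzi equations are combined to avoid a loss of derivatives. As in \cite{Ma}, the wave component is bounded pointwise by Poisson's formula. To estimate its Hessian we integrate by parts along the trajectories, a device of Glassey and Strauss \cite{GS} (see also \cite{GSch,BGP}). Oscillating terms are removed by normal forms \cite{Shatah,Ka}.

\subsection{Main results and plan of the article}
In $\{t>|x|\}$ the Minkowski metric is $\eta=-ds^2+s^2\gamma$, where $\gamma$ is the metric of the unit hyperboloid. Let $\Hcal_s$ be the level sets of $s$, and $\del_s=s^{-1}(t\del_t+x\cdot\del_x)$. Space-time tensors such as $\del v$ are measured in the Riemannian metric $ds^2+s^2\gamma$.

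\begin{theorem}\label{thm1}
Assume \eqref{sign}. There are $\vep_0,C>0$, depending only on $a,b,m$, with the following property. Let $u_0,u_1,v_0,v_1$ be smooth and supported in $\{|x|<1\}$, with
$$
\|u_0\|_{H^9}+\|v_0\|_{H^9}+\|u_1\|_{H^8}+\|v_1\|_{H^8}\leq\vep,\qquad 0<\vep\leq\vep_0.
$$
Then the solution of \eqref{main} with $(u,\del_tu,v,\del_tv)=(u_0,u_1,v_0,v_1)$ at $t=2$ is smooth for all $t\geq2$. For $s\geq2$,
\begin{equation}\label{decay}
|v|+|\del v|\leq\frac{C\vep}{s\sqrt{1+\vep^2\log s}},\qquad
|u|+s|\del u|\leq C\,\frac{\log(\vep^{-1}+\log s)}{\vep^{-1}+\log s}.
\end{equation}
For all $t\geq2$,
\begin{equation}\label{decay-t}
\|v(t)\|_{L^\infty(\RR^2)}\leq C\vep\,t^{-1}\exp\big(C(\log t)^{2/5}\big).
\end{equation}
\end{theorem}

The next result shows that the first bound in \eqref{decay} is sharp and that the behavior is never linear. It involves the hyperboloidal energy, which is constant for free Klein-Gordon fields with such data:
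$$
E(s)=\int_{\Hcal_s}\Big(\big|(s/t)\del_tv\big|^2+\sum_{i=1,2}\big|\del_iv+(x^i/t)\del_tv\big|^2+v^2\Big)dx.
$$

\begin{theorem}\label{thm2}
In Theorem \ref{thm1}, suppose that $(v_0,v_1)\neq(0,0)$. Then
\begin{equation}\label{universal}
\lim_{s\to\infty}\ s^2\log s\ \sup_{\Hcal_s}\big(v^2+(\del_sv)^2\big)=\frac2\mu.
\end{equation}
There is $c_0>0$, depending on the solution, such that for large $s$
\begin{equation}\label{growth}
c_0\log s\leq E(s)\leq C\vep^2\exp\big(C(\log s)^{2/5}\big).
\end{equation}
Moreover,
\begin{equation}\label{slow}
\limsup_{t\to\infty}\ \frac{t}{\sqrt{\log t}}\,\|v(t)\|_{L^\infty(\RR^2)}>0.
\end{equation}
\end{theorem}

Thus $v$ decays faster than a free field in each cone $|x|\leq(1-\delta)t$, and more slowly near the light cone. We do not claim that \eqref{decay-t} or the upper bound in \eqref{growth} is optimal, and we prove nothing for $\mu\leq0$.

Sections \ref{sec-frame} and \ref{sec-poisson} contain the tools: the geodesic coordinates and the Hessian bound with the constant $c_*$. The bootstrap argument occupies Sections \ref{sec-boot} to \ref{sec-close} and proves Theorem \ref{thm1}. Theorem \ref{thm2} is proved in Section \ref{sec-asymp}. The reduced equations are derived in the Appendix.

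\section{The intrinsic hyperboloidal foliation}\label{sec-frame}
\subsection{Notation and first reductions}
After multiplying $u$ by a constant, we may assume $\frac{dm}{du}(0)=1$. Then $\mu=a(0)+b(0)$. We write $a,b,m$ for $a(u),b(u),m(u)$, and set $\varphi=\log m$. For small $u$, smooth functions of $u$ are smooth functions of $\varphi$.

Let $\HH=\Hcal_1$. A point of $\{t>|x|\}$ is written $sz$ with $z\in\HH$. If $r=r(z)$ is the distance in $\HH$ from $z$ to $(1,0,0)$, then $t=s\cosh r$ and $t-|x|=se^{-r}$. The solution is supported in
$$
\Kcal=\{|x|\leq t-1\}=\{e^r\leq s\},
$$
where $t\leq s^2$. The Minkowski product is $\la\cdot,\cdot\ra$ and its connection is $\del$. The Cartesian components of a vector or covector $X$ are $O\big((t/s)|X|\big)$. For a function $H$ we put
$$
[H]_n=\sum_{j\leq n}s^j|\del^jH|.
$$
These quantities are invariant under dilations and orthochronous Lorentz transformations.

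To simplify the continuity argument, we multiply the nonlinearity $av^2+bQ_0(v,v)$ by a cut-off function of $(u,v,\del_tv,\del_1v,\del_2v)$, and $(m^2-1)v$ by a cut-off function of $(u,v)$. Both cut-offs equal $1$ near the origin. The modified system has a global smooth solution. Indeed, its nonlinearities are globally Lipschitz, so $(u,v)$ is bounded in $H^2$ on bounded time intervals. The second equation then bounds $v$ in $H^3$, and Moser's estimates give all higher norms. From now on $(u,v)$ is this solution. We will show that the cut-offs are never active.

For $2\leq t\leq5/2$ the solution is $O(\vep)$ in $C^7$ by the local theory. This slab contains $\Kcal\cap\{t\geq2,\ s\leq2\}$, so it remains to study $\{s\geq2\}$.

\subsection{Geodesic coordinates}
Let $g=m^2\eta$. For $y\in\HH$, let $S\mapsto\Phi(S,y)$ be the future unit-speed $g$-geodesic that leaves $\Hcal_2$ orthogonally from the point $2y$ at $S=2$. We call $S_1\geq2$ \emph{regular} if $\Phi$ is defined on $[2,S_1]\times\HH$ and has invertible differential there. By the Gauss lemma,
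$$
\Phi^*g=-dS^2+S^2h,
$$
where $h$ is a Riemannian metric on $\HH$ depending on $S$. If $S<e^{r(y)}$, the geodesic has not yet entered $\Kcal$, so $\Phi(S,y)=Sy$ and $h=\gamma$. In particular $h$ is complete.

\begin{lemma}\label{lem-chart}
If $S_1$ is regular, then $\Phi$ is a diffeomorphism of $[2,S_1]\times\HH$ onto a set $\Omega=\{sz:2\leq s\leq\bar s(z)\}$. A past-directed causal curve starting in $\Omega$ stays in $\Omega$ until it meets $\Hcal_2$, and $S$ decreases along it.
\end{lemma}
\begin{proof}
Compose $\Phi(S,\cdot)$ with the projection $sz\mapsto z$. The slice is spacelike and the fibers of the projection are timelike, so this is a local diffeomorphism of $\HH$. It is the identity outside a compact set. It is therefore a covering, hence a diffeomorphism. So each slice is a graph $s=\bar s(S,z)$. The derivative $\del_S\bar s$ is positive at $S=2$, and never vanishes because $d\Phi$ is invertible. This proves the first claim. The second holds because $S$ has timelike gradient.
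\end{proof}

On $\Omega$ we use the variable
\begin{equation}\label{tau}
\tau=T+\log(S/2),\qquad T=\vep^{-1}.
\end{equation}
A prime denotes $\del_\tau=S\del_S$ at fixed $y$. For tensors on $\HH$, the operators $\nabla,\dv,\Delta$, the traces and the norms refer to $h$. The Gauss curvature of $h$ is $K$. We define
$$
\kappa=\tfrac12h',\qquad \theta=\tr\kappa,\qquad \vartheta=\theta-\varphi',\qquad
\psi=Sv,\qquad \xi=\del_S\psi,\qquad \omega=S^{-1}\nabla\psi,
$$
and group the unknowns as
$$
W=(\psi,\xi,\omega),\qquad Z=(\varphi,\varphi',\nabla\varphi,\kappa).
$$
We also use the vector field $U=m^2\del_S$, which is minus the $\eta$-gradient of $S$. A dot denotes the Minkowski covariant derivative along $U$. Since $U$ is a gradient,
\begin{equation}\label{U}
\la U,U\ra=-m^2,\qquad \la\dot U,\cdot\ra=-\tfrac12\del(m^2).
\end{equation}

\subsection{The reduced equations}
The symbol $\Qcal$ stands for any quadratic expression in $Z$ with coefficients smooth in $\varphi$. Let
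$$
\Acal=\del^2\varphi-\del\varphi\otimes\del\varphi+\tfrac12\la\del\varphi,\del\varphi\ra\eta.
$$
In its components, the index $0$ refers to $\del_\tau$ and the indices $i,k,l$ to $\HH$.

\begin{lemma}\label{lem-eq}
Suppose that $u$ is small and the cut-offs are inactive. For every function $H$,
\begin{equation}\label{L}
S^2m^{-2}\Box H=LH:=H''+(1+\vartheta)H'-\Delta H+\nabla\varphi\cdot\nabla H.
\end{equation}
The Klein-Gordon equation becomes
\begin{equation}\label{KG}
\psi'=S\xi,\qquad
\xi'=-S\psi+\dv\omega-\vartheta(\xi-\psi/S)-\nabla\varphi\cdot\omega,\qquad
\omega'=-\omega+\nabla\xi.
\end{equation}
The wave equation gives, with $f:=\frac{d\varphi}{du}Lu$,
\begin{equation}\label{wave}
Lu=am^{-2}\psi^2+b\big((\xi-\psi/S)^2-|\omega|^2\big),\qquad
\varphi''+\varphi'-\Delta\varphi=f+\Qcal.
\end{equation}
The foliation satisfies
\begin{align}
&(\kappa^i_k)'+\kappa^i_k+(\kappa^2)^i_k=\Acal_{00}\delta^i_k-\Acal^i_k,\label{riccati}\\
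&\vartheta'+\vartheta+2\varphi'=f+\Qcal,\label{ray}\\
&\nabla_i\kappa_{kl}-\nabla_k\kappa_{il}=\Acal_{0i}h_{kl}-\Acal_{0k}h_{il},\qquad
K+1=-\theta-\det\kappa-\Acal^i_i,\label{GC}
\end{align}
where
\begin{equation}\label{A}
\Acal_{00}=\Delta\varphi-2\varphi'+f+\Qcal,\quad
\Acal_{0i}=\nabla_i(\varphi'-\varphi)+\Qcal,\quad
\Acal_{ik}=\nabla_i\nabla_k\varphi-\varphi'h_{ik}+\Qcal.
\end{equation}
\end{lemma}
The proof is in the Appendix.

\subsection{Calculus on the slices}
We write $\|\cdot\|$ and $\|\cdot\|_n$ for the $L^2$ and $H^n$ norms of $(\HH,h)$, and $\|\cdot\|_\infty$ for the supremum norm. A star denotes a linear combination of contractions. The variation formula for the connection and the Ricci identity give
\begin{equation}\label{comm}
[\del_\tau,\nabla^j]H=\sum_{n=1}^j\nabla^n\kappa*\nabla^{j-n}H,\qquad
[\nabla^j,\Delta]H=\sum_{n=0}^{j-1}\nabla^nK*\nabla^{j-n}H.
\end{equation}
The first formula holds for tensors and the second for functions.

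We need two classical inequalities for compactly supported tensors, whose constants do not depend on $h$. Hamilton's interpolation inequality \cite[Section 12]{Ham} states that
$$
\|\nabla^nH\|_{L^{2j/n}}\leq C_j\|H\|_\infty^{1-n/j}\|\nabla^jH\|^{n/j},\qquad 0\leq n\leq j.
$$
With H\"older's inequality it yields
\begin{equation}\label{moser}
\big\|\,|\nabla^nH_1|\,|\nabla^{j-n}H_2|\,\big\|\leq C_j\big(\|H_1\|_\infty\|\nabla^jH_2\|+\|H_2\|_\infty\|\nabla^jH_1\|\big),
\end{equation}
and the usual analogues for several factors and for compositions with smooth functions. McKean's inequality \cite{McK} states that on a complete simply connected surface with $K\leq-k^2<0$, functions satisfy
\begin{equation}\label{mckean}
\|\nabla H\|^2\geq\tfrac14k^2\|H\|^2.
\end{equation}

\section{A Hessian bound based on Poisson's formula}\label{sec-poisson}
\subsection{The estimate}
This section does not use the system, and $\tau$ is just a parameter. Let $p=(1,0,0)$. At a point $(t,x)$ of the backward cone of $p$, set
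$$
d=1-t,\qquad R=p-(t,x),\qquad \Theta=-\la R,R\ra=d^2-|x|^2,\qquad G=\frac1{2\pi}\Theta^{-1/2}.
$$
The retarded solution of $\Box w=F$ is given at $p$ by the integral of $GF$ over this cone. Fix $0<s_0\leq2/3$ and let $\Dcal=\{|x|\leq d\}\cap\{t>|x|,\ s\geq s_0\}$. The part $d\leq1/4$ of the backward cone lies in $\Dcal$, because $s^2\geq1/2$ there.

\begin{proposition}\label{prop-poisson}
Let $\tau\geq10$, $\sigma,\varsigma\in(0,1]$ and $0<2\ell_2\leq\ell_1\leq1/4$. Let the vector field $U$ and the functions $\varrho,\alpha\geq0$ be smooth near $\Dcal$, with $\dv_\eta(\varrho U)=0$ and $\alpha=0$ near $\{s=s_0\}$. Let $F=\alpha\varrho$, extended by zero to the rest of the backward cone. Assume that, in $\Dcal$ and for some constant $M$:
\begin{itemize}
\item[(i)] $|U-\del_s|\leq1/10$ and $s|\dot U|+s^2|\ddot U|+[\alpha]_2\leq M$;
\item[(ii)] the flux of $\varrho U$ through $\{s=s_0\}$ is at most $M$, and $s^2\varrho\leq M/\tau$ where $s\geq1/\tau$;
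\item[(iii)] $|U-\del_s|\leq M\sigma$ and $\tau F\leq1+\varsigma+Md$ where $d\leq1/4$;
\item[(iv)] $\tau|F-F(p)|\leq\varsigma$ where $d\leq\ell_1$, and $\tau\ell_2[F]_2\leq M$ where $d\leq2\ell_2$.
\end{itemize}
Then the retarded solution of $\Box w=F$ satisfies at $p$
\begin{equation}\label{poisson1}
[w]_1\leq C\frac{\log\tau}{\tau},\qquad [w]_2\leq\frac C\tau\log\frac\tau{\ell_2}.
\end{equation}
Moreover, for every constant unit vector $X$ orthogonal to $\del_t$,
\begin{equation}\label{poisson2}
|\del_t^2w|+|X^2w|\leq\frac1\tau\Big(\frac2{\sqrt{27}}\log\frac1{\ell_1}+C(\sigma+\varsigma)\log\frac1{\ell_2}+C\log\tau\Big).
\end{equation}
The constant $C$ depends only on $M$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop-poisson}}
Put $D=-\la R,U\ra$. Since $R$ is future causal, (i) gives
\begin{equation}\label{D}
|R|\approx D\approx-\la R,\del_s\ra=\frac{t-s^2}{s}=\frac{td+|x|^2}{s},\qquad U\Theta=-2D.
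\end{equation}
In $\Dcal\cap\{t\leq1/4\}$ we have $\Theta=1-2t+s^2\geq1/2$.

\subsubsection*{Step 1: the potential}
We claim that
\begin{equation}\label{I}
I:=\int_\Dcal G\varrho\,dt\,dx\lesssim\frac{\log\tau}\tau.
\end{equation}
In hyperbolic polar coordinates, $\Theta=1+s^2-2s\cosh r$. By (ii), the region $s\geq1/\tau$ contributes at most
$$
\frac M\tau\int_{1/\tau}^1\int_0^{\log(1/s)}\frac{\sinh r\,dr}{\sqrt{1+s^2-2s\cosh r}}\,ds=\frac M\tau\int_{1/\tau}^1\frac{1-s}s\,ds\leq\frac{M\log\tau}\tau.
$$
In the region $s\leq1/\tau$ we integrate first along the integral curves of $U$, with parameter $\lambda$. These curves all come from $\Dcal\cap\{s=s_0\}$, and $\varrho U$ is divergence free. So the contribution is at most $M\sup\int G\,d\lambda$. Since $Us\approx1$, the part of a curve with $t\leq1/4$ gives $O(1/\tau)$. On the part with $t\geq1/4$ we have $D\gtrsim\tau$ by \eqref{D}, so it gives at most $C\tau^{-1}\int_0^1\Theta^{-1/2}d\Theta$. This proves \eqref{I}, and hence the bound on $w(p)$.

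\subsubsection*{Step 2: the two ends of the cone}
Choose $\zeta=\zeta(d)\in[0,1]$, supported in $[\ell_2,7/8]$ and equal to $1$ on $[2\ell_2,3/4]$, with $|\zeta^{(j)}|\lesssim d^{-j}$ for $j\leq2$. The source $(1-\zeta)F$ has two pieces.

For the piece in $\{d\leq2\ell_2\}$ we let the derivatives fall on the source. By (iii) and (iv), its derivatives of order at most two are $O(\ell_2^{-2}\tau^{-1})$. Since $\int_{d\leq2\ell_2}G=2\ell_2^2$, it contributes $O(1/\tau)$ to $[w]_2$.

For the piece in $\{t\leq1/4\}$ we let the derivatives fall on the kernel, which is smooth there. It contributes $O(I)$.

\subsubsection*{Step 3: integration by parts along $U$}
Let $w_*$ be the potential of $\zeta F$. Let $\Gamma(\Theta)=\frac1{2\pi}\Theta_+^{-1/2}$, regarded as a distribution. Since $\Theta$ has no critical point in $\{d>0\}$, the chain rule applies. Differentiating the kernel with respect to $p$ along a constant vector $X$, once and twice, we get
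$$
-2\la R,X\ra\Gamma^{(1)}(\Theta)\qquad\text{and}\qquad 4\la R,X\ra^2\Gamma^{(2)}(\Theta)-2\la X,X\ra\Gamma^{(1)}(\Theta).
$$
Set $\Tcal H=U(H/D)$. From $U\Theta=-2D$ and $\dv_\eta(\varrho U)=0$ we obtain, for test functions $H$,
$$
2\int\Gamma^{(j+1)}(\Theta)\,\varrho H=\int\Gamma^{(j)}(\Theta)\,\varrho\,\Tcal H.
$$
Therefore, at $p$,
\begin{equation}\label{repr}
Xw_*=-\int G\varrho\,\Tcal\big(\zeta\alpha\la R,X\ra\big),\qquad
X^2w_*=\int G\varrho\,\Big(\Tcal^2\big(\zeta\alpha\la R,X\ra^2\big)-\la X,X\ra\Tcal(\zeta\alpha)\Big).
\end{equation}

Let $X$ have bounded Cartesian components. On the support of $\zeta$ we have $1/8\leq t\leq1$, so $D\approx d/s$. The Cartesian components of $U$ and $\dot U$ are $O(s^{-1})$ and $O(s^{-2})$. Also
$$
UD=\la U,U\ra-\la R,\dot U\ra,\qquad U^2D=3\la U,\dot U\ra-\la R,\ddot U\ra.
$$
Hence for $j\leq2$,
$$
|U^jD|\lesssim D(sd)^{-j},\qquad |U^j\la R,X\ra|\lesssim d(sd)^{-j},\qquad |U^j(\zeta\alpha)|\lesssim(sd)^{-j}.
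$$
Each application of $\Tcal$ thus costs a factor $(Dsd)^{-1}\approx d^{-2}$. The factors of $G\varrho$ in \eqref{repr} are therefore $O(d^{-1})$ and $O(d^{-2})$ respectively. In particular, the region $d\geq1/4$ contributes $O(I)$ to both integrals.

For $d\leq1/4$, write $x=d\,(n_1,n_2)$, where $n$ lies on the upper unit hemisphere of $\RR^3$. Let $dn$ be the area measure of the hemisphere, normalized to have mass one. Then
\begin{equation}\label{polar}
d^{-2}G\,dt\,dx=d^{-1}\,dt\,dn.
\end{equation}
Since $\varrho\lesssim1/\tau$ in this region, \eqref{poisson1} follows.

\subsubsection*{Step 4: the principal part}
The shell $\ell_2\leq d\leq2\ell_2$ contributes $O(1/\tau)$ to $X^2w_*$. For $2\ell_2\leq d\leq1/4$ we have $\zeta=1$ and $U=\del_t+O(\sigma+d)$. Expand the second integrand in \eqref{repr}. The terms in which $U$ differentiates $\alpha$ or the components of $U$ give a factor $O(d^{-1})$. The other terms give $\alpha$ times a function that is smooth in $U$ and homogeneous of degree $-2$ in $R$. Replacing $U$ by $\del_t$ in this function costs $O(\sigma d^{-2}+d^{-1})$. For $U=\del_t$ we have $D=d$, and
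$$
\Tcal1=d^{-2},\qquad \Tcal^21=3d^{-4},\qquad \Tcal^2(d^2)=-d^{-2}.
$$
So the function vanishes for $X=\del_t$, and equals $d^{-2}(3n_1^2-1)$ for $X=\del_1$. By rotation it suffices to consider these two vectors. Up to errors $O\big(\tau^{-1}(\log\tau+\sigma\log\ell_2^{-1})\big)$, we find that $\del_t^2w(p)$ is zero and that $\del_1^2w(p)$ equals
\begin{equation}\label{principal}
\int_{2\ell_2\leq d\leq1/4}\Big(\int(3n_1^2-1)F\,dn\Big)\frac{dt}d.
\end{equation}
Under $dn$ the variable $n_1$ is uniformly distributed on $[-1,1]$. Hence $3n_1^2-1$ has mean zero, and its positive and negative parts both have mean
$$
\int_0^{1/\sqrt3}(1-3n_1^2)\,dn_1=\frac2{\sqrt{27}}.
$$
For $d\leq\ell_1$ we subtract $F(p)$, and (iv) bounds the inner integral in \eqref{principal} by $C\varsigma/\tau$. For $d\geq\ell_1$ we use $F\geq0$ and (iii), which bound its absolute value by $\frac2{\sqrt{27}}(1+\varsigma+Md)/\tau$. Integrating in $t$ gives \eqref{poisson2}. \qed

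\section{The bootstrap assumptions and the energy bounds}\label{sec-boot}
\subsection{Bootstrap bounds}
From now on $\tau$ is given by \eqref{tau}, and
$$
\sigma(\tau)=\tau^{-3/5},\qquad \Lambda(\tau)=\exp\int_T^\tau\sigma.
$$
Let $S_1$ be regular and let $\tau_1$ be the corresponding value of $\tau$. We assume that on $[T,\tau_1]\times\HH$
\begin{equation}\label{boot}
|\kappa|_{\rm op}\leq\sigma,\qquad [u]_1\leq\sigma,\qquad [u]_2\leq\tau^{-1/2},\qquad |W|^2\leq\sigma,
\end{equation}
where $|\cdot|_{\rm op}$ is the operator norm. We will prove, for small $\vep$, the improved bounds
\begin{equation}\label{improved}
|\kappa|_{\rm op}\leq0.99\,\sigma,\qquad [u]_1\leq C\frac{\log\tau}\tau,\qquad [u]_2\leq C\sigma,\qquad |W|^2\leq\frac C\tau.
\end{equation}
Since $\tau\geq\vep^{-1}$, they are strictly stronger than \eqref{boot}.

The constants $C,c>0$, including those in exponents, depend only on $a,b,m$ and may change from line to line. The symbol $o(1)$ denotes a quantity that tends to zero with $\vep$, uniformly in $\tau_1$ and in the point. We will use the elementary bounds
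\begin{equation}\label{elem}
\vep\tau\leq\Lambda,\qquad \log\Lambda\leq\tfrac52(\tau-T)^{2/5},\qquad \int_T^\tau e^{\tau_0-\tau}\sigma(\tau_0)\,d\tau_0\leq(1+o(1))\sigma(\tau).
\end{equation}
For fixed $C,c$ and small $\vep$, the function $\tau^C\Lambda^CS^{-c}$ is decreasing. In particular,
\begin{equation}\label{absorb}
\vep^j\Lambda^CS^{-c}\leq\tau^{-j},\qquad j=0,1,2.
\end{equation}

\subsection{Comparison of the two foliations}
\begin{lemma}\label{lem-flow}
On $\Omega$ we have $|U-\del_s|+|s/S-1|+s|\dot U|\lesssim\sigma$ and $s^2|\ddot U|\lesssim1$.
\end{lemma}
\begin{proof}
The bound on $\dot U$ follows from \eqref{U}. Let $P=s\del_s$ be the position vector, and let $V$ be the part of $U$ tangent to $\Hcal_s$. Then $s^2|V|^2=\la P,U\ra^2-\la P,P\ra\la U,U\ra$. Since $\dot P=U$, we get $U(s^2|V|^2)=2s^2\la V,\dot U\ra$. Hence $|\del_S(s|V|)|\lesssim\sigma$. As $V=0$ on $\Hcal_2$, \eqref{elem} gives $s|V|\lesssim S\sigma$.

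Next, $\del_Ss=m^{-2}(m^2+|V|^2)^{1/2}\geq1/2$, so $s\geq S/2$ and $|V|\lesssim\sigma$. The same formula now gives $\del_Ss=1+O(\sigma)$, and we integrate it. The bound on $\ddot U$ follows by differentiating \eqref{U}.
\end{proof}

If $e_1,e_2$ are $h$-orthonormal, then $\del_\tau,e_1,e_2$ are $\eta$-orthogonal and have length $S/m$. By the lemma,
\begin{equation}\label{frame}
s^{-1}(\del_\tau,e_1,e_2)=(\del_s,X_1,X_2)+O(\sigma),
\end{equation}
where $X_1,X_2$ is an orthonormal frame of $\Hcal_s$. Together with the formulas \eqref{hess1} and \eqref{hess2} for the Hessian, this gives for every function $H$
\begin{equation}\label{compare}
[H]_1\approx|H|+|H'|+|\nabla H|,\qquad [H]_2\lesssim[H]_1+|\nabla H'|+|\nabla^2H|+\min(|H''|,|LH|).
\end{equation}
Since $v'=\xi-\psi/S$ and $\nabla v=\omega$, we obtain
\begin{equation}\label{vW}
|v|+|\del v|\lesssim|W|/s.
\end{equation}
As $t\leq s^2$ in $\Kcal$, the Cartesian derivatives of $v$ are $O(\sigma^{1/2})$. So the cut-offs are inactive in $\Omega$, and Lemma \ref{lem-eq} applies. Moreover $|Z|\lesssim\sigma$, and $|K+1|\lesssim\tau^{-1/2}$ by \eqref{GC}. Thus \eqref{mckean} holds with $k^2=1/2$.

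Let $h_T$ be the metric at $\tau=T$. From $h'=2\kappa$,
\begin{equation}\label{bilip}
\Lambda^{-2}h_T\leq h\leq\Lambda^2h_T,\qquad h_T\approx\gamma.
\end{equation}
Apply the embeddings $H^1\subset L^4$ and $W^{1,4}\subset L^\infty$ of $(\HH,\gamma)$ to $|H|$ and $|\nabla H|$. For every tensor $H$ this gives
\begin{equation}\label{sobolev}
\|H\|_\infty\lesssim\Lambda^C\|H\|_2.
\end{equation}

\subsection{The damped wave equation}
For a function $H$ with compact support on the slices, let $\mathbf H=(H,H',\nabla H)$ and
\begin{align*}
\Ecal_j[H]&=\|\nabla^jH'\|^2+\|\nabla^{j+1}H\|^2+(\nabla^jH,\nabla^jH')_{L^2}+\tfrac12\|\nabla^jH\|^2\approx\|\nabla^j\mathbf H\|^2,\\
\Ccal_j[H]&=\sum_{n=1}^j\big\|\,|\nabla^n\kappa|\,|\nabla^{j-n}\mathbf H|\,\big\|+\sum_{n=1}^{j-1}\big\|\,|\nabla^nK|\,|\nabla^{j-1-n}\mathbf H|\,\big\|.
\end{align*}
We set $\Ecal_{-1}=0$.

\begin{lemma}\label{lem-damped}
If $H''+H'-\Delta H=F$, then for $0\leq j\leq6$
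$$
\Ecal_j'+c\,\Ecal_j\leq C\big(\Ecal_{j-1}+\|\nabla^jF\|^2+\Ccal_j^2\big).
$$
\end{lemma}
\begin{proof}
Differentiate $\Ecal_j$, use \eqref{comm} and integrate by parts. The variation of $h$ contributes $O(\sigma)\Ecal_j$. The commutator term with undifferentiated $K$ occurs only for $j\geq1$, and has norm $O(\Ecal_{j-1}^{1/2})$. Hence
$$
\Ecal_j'+\|\nabla^jH'\|^2+\|\nabla^{j+1}H\|^2\lesssim\sigma\Ecal_j+\Ecal_j^{1/2}\big(\Ecal_{j-1}^{1/2}+\|\nabla^jF\|+\Ccal_j\big).
$$
For $j\geq1$ we have $\|\nabla^jH\|^2\lesssim\Ecal_{j-1}$, and for $j=0$ we use \eqref{mckean}. The claim follows from Young's inequality.
\end{proof}

\subsection{High-order energy bounds}
\begin{proposition}\label{prop-energy}
The norms $\Wcal=\|W\|_6$ and $\Zcal=\|Z\|_6$ satisfy $\Wcal+\Zcal\lesssim\vep\Lambda^C$.
\end{proposition}
\begin{proof}
On $\Hcal_2$ we have $\kappa=(m^{-1}-1+\varphi')h$. So $\Wcal+\Zcal\lesssim\vep$ at $\tau=T$. By \eqref{moser}, \eqref{GC} and \eqref{A},
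\begin{equation}\label{tame}
\|\Qcal\|_6\lesssim\sigma\Zcal,\qquad \|f\|_6\lesssim\sigma^{1/2}\Wcal+\sigma\Zcal,\qquad \|K+1\|_5\lesssim\Zcal.
\end{equation}

\emph{The Klein-Gordon component.} Apply $\nabla^j$, $j\leq6$, to \eqref{KG}, and take the $L^2$ product with $\nabla^jW$. The two terms with the factor $S$ cancel. In $\nabla^j\dv\omega=S^{-1}\nabla^j\Delta\psi$ we commute $\nabla^j$ with $\Delta$. After an integration by parts, the resulting main term cancels the term coming from $\nabla\xi$. The term $-\omega$ has a favorable sign. What remains is the variation of $h$, and products of $\nabla^jW$ with terms
$$
\nabla^nZ*\nabla^{j-n}W\qquad\text{and}\qquad\nabla^nK*\nabla^{j-1-n}\omega,
$$
with bounded coefficients. By \eqref{moser}, the norms of these terms are at most a constant times $\sigma\Wcal+\sigma^{1/2}\Zcal+\|\omega\|_5$. Since $\|\omega\|_5\leq S^{-1}\|\psi\|_6$, we obtain
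\begin{equation}\label{W}
(\Wcal^2)'\lesssim(\sigma+S^{-1})\Wcal^2+\sigma^{1/2}\Wcal\Zcal.
\end{equation}
For $j=0$ the same computation gives
\begin{equation}\label{W0}
(\|W\|^2)'=-2\|\omega\|^2+O(\sigma)\|W\|^2.
\end{equation}

\emph{The damped quantities.} By \eqref{moser}, $\Ccal_j[\varphi]\lesssim\tau^{-1/2}\Zcal$. Lemma \ref{lem-damped} and \eqref{wave} give
$$
\Ecal_j[\varphi]'+c\,\Ecal_j[\varphi]\lesssim\Ecal_{j-1}[\varphi]+\sigma\Wcal^2+o(1)\Zcal^2.
$$
We estimate \eqref{ray} in $H^6$, and \eqref{riccati} only in $L^2$. With \eqref{comm} and \eqref{A}, this yields
$$
\big(\|\vartheta\|_6^2+\|\kappa\|^2\big)'+\|\vartheta\|_6^2+\|\kappa\|^2\lesssim\sum_{j\leq6}\Ecal_j[\varphi]+\sigma\Wcal^2+o(1)\Zcal^2.
$$
Fix a small constant $\lambda>0$, independent of $\vep$, and put
$$
\Ycal^2=\sum_{j\leq6}\lambda^j\Ecal_j[\varphi]+\lambda^7\big(\|\vartheta\|_6^2+\|\kappa\|^2\big).
$$
Then
\begin{equation}\label{Y}
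(\Ycal^2)'+c\,\Ycal^2\lesssim\sigma\Wcal^2+o(1)\Zcal^2.
\end{equation}

\emph{The derivatives of $\kappa$.} For a tensor $H$ with a distinguished index, two integrations by parts give
$$
\|\nabla H\|^2=\tfrac12\|\nabla_iH_k-\nabla_kH_i\|^2+\|\nabla^kH_k\|^2+\int K*H*H.
$$
Apply this to $H=\nabla^j\kappa$, $j\leq5$, distinguishing an index of $\kappa$. The curl of $\kappa$ is given by \eqref{GC}, and the trace of that equation is $\nabla^i\kappa_{ik}=\nabla_k\theta-\Acal_{0k}$. Commuting derivatives produces the terms $\nabla^nK*\nabla^{j-1-n}\kappa$. Since $\theta=\vartheta+\varphi'$, the bounds \eqref{moser} and \eqref{tame} and the formula \eqref{A} give
$$
\|\nabla^{j+1}\kappa\|\lesssim\Ycal+\|\kappa\|_j+\sigma\Zcal.
$$
By induction on $j$ we get $\Zcal\lesssim\Ycal+\sigma\Zcal$. Hence $\Zcal\approx\Ycal$.

Finally, add \eqref{W} and \eqref{Y}. The damping in \eqref{Y} absorbs the mixed term, because $C\sigma^{1/2}\Wcal\Ycal\leq\frac c2\Ycal^2+C'\sigma\Wcal^2$. We obtain $(\Wcal^2+\Ycal^2)'\lesssim(\sigma+S^{-1})\Wcal^2$, and conclude by Gronwall's inequality.
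\end{proof}

By \eqref{sobolev}, the derivatives $\nabla^jW$ and $\nabla^jZ$ with $j\leq4$, and $\nabla^j(K+1)$ with $j\leq3$, are pointwise $O(\vep\Lambda^C)$.

\section{Improvement of the Klein-Gordon bound}\label{sec-density}
\subsection{Remainders}
We denote by $\Rcal$ any function that satisfies
\begin{equation}\label{R}
\|\Rcal\|_4+\|\Rcal\|_{L^1}\lesssim\vep^2S^{-1}\Lambda^C
\end{equation}
on $[T,\tau_1]$. Such a function is pointwise $O(\vep^2S^{-1/2})$. The notation $\Rcal'$ means the derivative of such a function.

Let $H$ be independent of $\tau$ and $j\leq4$. By \eqref{comm}, the derivative of $\|\nabla^jH\|$ is at most $C\sigma\|\nabla^jH\|+C\vep\Lambda^C\|H\|_{j-1}$ in absolute value, the last term being absent for $j=0$. We use induction on $j$ and $\vep\tau\leq\Lambda$. It follows that the norms in \eqref{R}, taken at the times $T$ and $\tau$, agree up to a factor $C\Lambda(\tau)^C$. Consequently $\Rcal(\tau_1)$ and $\int_\tau^{\tau_1}\Rcal$, regarded as functions of $(\tau,y)$, are again of type $\Rcal$.

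Define
$$
\rho=\tfrac12(\psi^2+\xi^2),\qquad J=\exp\int_T^\tau\vartheta.
$$
We have $|\log J|\leq C\log\Lambda$ and $\|\log J\|_4\lesssim\Lambda^C$. Hence $\|J^{\pm1}-1\|_4\lesssim\Lambda^C$. By Proposition \ref{prop-energy}, \eqref{moser} and \eqref{sobolev}, a product is therefore of type $\Rcal$ if it contains a factor $S^{-1}$ and two factors among $\psi,\xi,\nabla\psi,\Delta\psi$, while its other factors are among $W$, $Z$, $J^{\pm1}$, $S^{-1}$ and smooth functions of $\varphi$. In particular, \eqref{KG} gives
$$
\rho'=-\vartheta\xi^2+\Rcal,\qquad (\psi\xi/S)'=\xi^2-\psi^2+\Rcal.
$$
Let $H$ be $J\vartheta$ or a smooth function of $\varphi$. By \eqref{ray}, the product $H'\psi\xi/S$ is of type $\Rcal$. Therefore
\begin{equation}\label{average}
H(\xi^2-\psi^2)=\Rcal'+\Rcal.
\end{equation}

\subsection{The density along the geodesics}
\begin{proposition}\label{prop-density}
Let $q(y)=(J\rho)(\tau_1,y)\geq0$ and $\bar\rho=q/J$. Then $\rho=\bar\rho+\Rcal$, and $q$ is $O(\vep^2)$ in $H^4\cap L^1$ with respect to $h_T$. Moreover,
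\begin{equation}\label{J}
J=1+o(1)+\mu q\int_T^\tau\big(1+O(\tau_0^{-1/5})\big)d\tau_0.
\end{equation}
Consequently
\begin{equation}\label{rhobar}
\bar\rho=(1+o(1))\frac q{1+\mu q(\tau-T)}\leq\frac{1+o(1)}{\mu\tau},\qquad [\bar\rho]_2\lesssim\Lambda^C.
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{average},
$$
(J\rho)'=-\tfrac12J\vartheta(\xi^2-\psi^2)+\Rcal=\Rcal'+\Rcal.
$$
Integrating over $[\tau,\tau_1]$ gives $J\rho=q+\Rcal$. Taking $\tau=T$ gives the bound on $q$.

Let $\tilde\mu=\frac{d\varphi}{du}(am^{-2}+b)=\mu+O(\sigma)$. By \eqref{wave} and \eqref{average}, $f=\tilde\mu\bar\rho+\Rcal'+\Rcal$. So \eqref{ray} reads
$$
(\vartheta+\log J+2\varphi)'=\tilde\mu q/J+O(\sigma^2)+\Rcal'+\Rcal.
$$
Put $\delta=\log J-\int_T^\tau\tilde\mu q/J$. Since $\int_{\tau_0}^\infty\sigma^2=5\tau_0^{-1/5}$, we obtain
$$
\delta(T)=0,\qquad |\delta(\tau)-\delta(\tau_0)|\lesssim\tau_0^{-1/5}\quad\text{for }\tau_0\leq\tau.
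$$
By definition of $\delta$ we have $(Je^{-\delta})'=\tilde\mu qe^{-\delta}$. Hence
$$
J(\tau)=e^{\delta(\tau)}+q\int_T^\tau\tilde\mu(\tau_0)\,e^{\delta(\tau)-\delta(\tau_0)}d\tau_0,
$$
which is \eqref{J}. The first part of \eqref{rhobar} follows, because $\mu>0$ and $0\leq\mu qT\leq C\vep\leq1$. The second follows from \eqref{compare}, since $\|\bar\rho\|_4\lesssim\Lambda^C$, $\bar\rho'=-\vartheta\bar\rho$, and $\vartheta'$ is bounded.
\end{proof}

We also have $|\omega|=S^{-1}|\nabla\psi|\lesssim\vep S^{-1/2}$. Since $q\lesssim\vep^2$, the proposition gives
\begin{equation}\label{Wsharp}
|W|^2\lesssim\frac{\vep^2}{1+\vep^2\log S}\lesssim\frac1\tau.
\end{equation}
This is the last bound in \eqref{improved}.

Now set $\varrho=\bar\rho/S^2$. The Minkowski volume form is $m^{-3}S^2\,dS\,d{\rm vol}_h$. Since $\theta=\vartheta+\varphi'$, we have $d{\rm vol}_h=J(m/m_T)\,d{\rm vol}_{h_T}$, where $m_T$ is the value of $m$ at $\tau=T$. The flux form of $\varrho U$ is therefore
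\begin{equation}\label{flux}
d\nu=q\,m_T^{-1}\,d{\rm vol}_{h_T}.
\end{equation}
It does not depend on $S$. Hence $\dv_\eta(\varrho U)=0$, and the total flux is $O(\vep^2)$.

\section{Improvement of the wave and shear bounds}\label{sec-wave}
\subsection{Decomposition of the wave component}
Let $\chi(S)\in[0,1]$ be smooth, equal to $0$ for $S\leq4$ and to $1$ for $S\geq5$. Put $\alpha=\chi(S)(a+bm^2)\geq0$, and let $w$ be the retarded solution of
$$
\Box w=\alpha\varrho
$$
in $\Omega$. It is well defined by Lemma \ref{lem-chart}. It has compact support on each slice, because $q$ has compact support.

\begin{lemma}\label{lem-split}
We have $[u-w]_2\lesssim1/\tau$.
\end{lemma}
\begin{proof}
Let $\beta=\frac14(b-am^{-2})$. By \eqref{wave} and \eqref{L},
$$
Lu=(am^{-2}+b)\rho+2\beta(\xi^2-\psi^2)+\Rcal,\qquad Lw=\chi\,(am^{-2}+b)\bar\rho.
$$
The operator $L$ obeys the rule
$$
L(H_1H_2)=H_1LH_2+H_2LH_1+2(H_1'H_2'-\nabla H_1\cdot\nabla H_2).
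$$
Since $Lv=-S^2v$, it gives $L(v^2)=2(\xi^2-\psi^2)+\Rcal$, and then $L(\beta v^2)=2\beta(\xi^2-\psi^2)+\Rcal$. Also $\rho-\chi\bar\rho=\Rcal$. Thus $\tilde u=u-\beta v^2-w$ satisfies $L\tilde u=\Rcal$, with data of size $O(\vep)$ at $\tau=T$.

Apply Lemma \ref{lem-damped} to $\tilde u$, with $F=\Rcal-\vartheta\tilde u'-\nabla\varphi\cdot\nabla\tilde u$ and $j\leq3$. The terms in which no derivative falls on $\vartheta$ or $\nabla\varphi$ are absorbed by the damping. In the other terms, and in $\Ccal_j$, we bound the derivatives of $Z$ and $K$ pointwise. This gives
$$
\Ecal_j[\tilde u]'+c\,\Ecal_j[\tilde u]\lesssim\Lambda^C\Big(\sum_{n<j}\Ecal_n[\tilde u]+\vep^4S^{-2}\Big).
$$
By induction on $j$ and \eqref{absorb}, $\Ecal_j[\tilde u]\lesssim\vep^2S^{-c}$ for $j\leq3$, with a smaller $c$. By \eqref{sobolev} and \eqref{absorb}, the quantities $H,H',\nabla H,\nabla H',\nabla^2H$ are then $O(1/\tau)$ for $H=\tilde u$. The same holds for $H=\beta v^2$, since $v^2$ and $(v^2)'$ are of type $\Rcal$. Finally $|L(u-w)|\lesssim|W|^2+\bar\rho\lesssim1/\tau$. We conclude by \eqref{compare}.
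\end{proof}

\subsection{Application of Proposition \ref{prop-poisson}}
Fix $p\in\Omega$. In this subsection $\tau,\sigma,\Lambda$ denote the values at $p$. If $S(p)\leq4$, then $w$ vanishes at $p$ with its derivatives, so we assume $S(p)>4$. Move $p$ to $(1,0,0)$ by a Lorentz transformation and a dilation. Under the dilation we keep the Cartesian components of $U$ and replace $\varrho$ by $s(p)^2\varrho$. This leaves $w$, the quantities $[\,\cdot\,]_n$ and the flux unchanged. We take
$$
s_0=2/s(p),\qquad \ell_1=\tau^{-2}\Lambda^{-1},\qquad \ell_2=\tfrac12\tau^{-2}\Lambda^{-C_0},
$$
where $C_0\geq1$ is an exponent for which the last bound in \eqref{rhobar} holds. We check the hypotheses with $M\lesssim1$ and $\varsigma=o(1)$.

Hypothesis (i) follows from Lemma \ref{lem-flow}, \eqref{boot} and \eqref{compare}.

For (ii), the flux is bounded by \eqref{flux}. Where the rescaled $s$ is at least $1/\tau$, the time coordinate \eqref{tau} is at least $\tau-\log\tau-1\geq\tau/2$. So \eqref{rhobar} gives the bound on $\varrho$.

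For (iii), note that the time coordinate lies in $[\tau-1,\tau]$ where $d\leq1/4$. There $\alpha\leq\mu+o(1)$, and $F=(1+o(1)+O(d))\alpha\bar\rho$. So (iii) follows from Lemma \ref{lem-flow} and \eqref{rhobar}.

For (iv), join a point with $d\leq\ell_1$ to $p$ by a segment. By \eqref{frame}, the segment has length $O(\ell_1)$ in the metric $d\tau^2+h$. By \eqref{bilip}, the $h_T$-distance between the labels $y$ of its endpoints is $O(\Lambda\ell_1)=O(\tau^{-2})$. The function $q/(1+\mu q(\tau-T))$ is uniformly Lipschitz for the metric $d\tau^2+h_T$. So \eqref{rhobar} shows that the values of $\bar\rho$ at the endpoints differ by $o(1)/\tau$. Since $[\alpha]_1\lesssim1$, the same is true for $F$. The second part of (iv) holds by the choice of $C_0$.

By \eqref{elem},
$$
\log\ell_1^{-1}\leq\tfrac52\tau^{2/5}+2\log\tau,\qquad \log\ell_2^{-1}\lesssim\tau^{2/5}.
$$
Thus \eqref{poisson1} and Lemma \ref{lem-split} give the second and third bounds in \eqref{improved}. In the original coordinates, \eqref{poisson2} gives for every unit vector $X$ tangent to $\Hcal_s$
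\begin{equation}\label{sharp}
s^2|\del^2w(\del_s,\del_s)|+s^2|\del^2w(X,X)|\leq\Big(\frac5{\sqrt{27}}+o(1)\Big)\sigma.
\end{equation}
The large constant $C_0$ does not appear in the leading term, because in \eqref{poisson2} it is multiplied by $\sigma+\varsigma=o(1)$.

\subsection{The shear}
Since $\varphi=u+O(u^2)$, Lemma \ref{lem-split} and \eqref{boot} give $s^2|\Acal-\del^2w|\lesssim1/\tau$. By \eqref{frame} and \eqref{sharp}, the right-hand side of \eqref{riccati} has operator norm at most $(5/\sqrt{27}+o(1))\sigma$.

Transport an $h_T$-orthonormal frame by $e_i'=-\kappa e_i$. It remains $h$-orthonormal. Since $\kappa$ commutes with itself, the matrix of $\kappa$ in this frame satisfies \eqref{riccati} as a matrix equation. We have $|\kappa^2|_{\rm op}\leq\sigma^2$, and $\kappa=O(\vep)$ at $\tau=T$. Integrating and using \eqref{elem}, we find
$$
|\kappa|_{\rm op}\leq\frac{C\vep}S+\Big(\frac5{\sqrt{27}}+o(1)\Big)\sigma\leq0.99\,\sigma,
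$$
because $5/\sqrt{27}<0.97$. This completes the proof of \eqref{improved}.

\section{Closing the bootstrap argument}\label{sec-close}
The value $S_1=2$ is regular, and \eqref{boot} holds strictly at $\tau=T$. For bounded $S$, the geodesics differ from straight rays only for $y$ in a compact set. Hence regularity and the strict inequalities, once they hold up to some $\tau_1$, persist a little beyond it.

Suppose that they hold on $[T,\tau_*)$ with $\tau_*<\infty$. By Lemma \ref{lem-flow}, $s\approx S$, the field $U$ is bounded, and the direction $z$ of each geodesic satisfies
\begin{equation}\label{drift}
|z'|_\gamma\lesssim\sigma.
\end{equation}
So each geodesic stays in a compact subset of the tangent bundle and extends past $\tau_*$. By \eqref{bilip}, $d\Phi$ is invertible at $\tau_*$. By continuity, \eqref{improved} holds there. Thus the interval can be extended. It follows that \eqref{improved} holds for all $\tau\geq T$.

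Since $s\approx S$, the coordinates cover $\{s\geq2\}$. The cut-offs are therefore nowhere active, and $(u,v)$ is a global solution of \eqref{main}. The bounds \eqref{decay} follow from \eqref{vW}, \eqref{Wsharp} and \eqref{improved}.

It remains to prove \eqref{decay-t}. Along the geodesic with label $y$ we have $\rho=0$ as long as $S<e^{r(y)}$. Moreover $\rho=O(\vep^2)$ at $S=2$, and \eqref{KG} gives
$$
|\rho'|\lesssim\sigma\rho+\vep S^{-1}\Lambda^C\sqrt\rho.
$$
Hence $|\psi|\lesssim\vep e^{-r(y)}\Lambda^C$. By \eqref{drift}, $t/s\leq e^{r(z)}\leq e^{r(y)}\Lambda^C$. Therefore $t|v|\lesssim\vep\Lambda^C$, and \eqref{elem} gives \eqref{decay-t}. Theorem \ref{thm1} is proved. \qed

\section{The asymptotic behavior}\label{sec-asymp}
We now prove Theorem \ref{thm2}. The identity $(J\rho)'=\Rcal'+\Rcal$ shows that $J\rho$ has a limit $q\geq0$ in $H^4\cap L^1$ as $\tau\to\infty$. The proof of Proposition \ref{prop-density} and the formula \eqref{flux} apply to this $q$, with $\tau_1=\infty$.

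\subsection{The limit density is not zero}
Suppose that $q=0$. Then $\rho=\Rcal$, so $\|W\|^2\lesssim S^{-1/2}$. Let $N=\Lambda^C\|W\|^2$, with $C$ large enough that \eqref{W0} gives
$$
N'\geq-2\Lambda^C\|\omega\|^2.
$$
On the one hand, this implies $N'\geq-2N$, so $N\geq4S^{-2}N(T)$. On the other hand, $\|\omega\|^2\leq S^{-2}\|\psi\|\,\|\Delta\psi\|$, so $N'\geq-CS^{-3/2}N^{1/2}$. Since $N\to0$, integration from infinity gives $N\lesssim S^{-3}$.

The two bounds force $N(T)=0$. Thus $v$ has zero Cauchy data on $\Hcal_2$. It solves the linear equation $\Box v+m^2v=0$, and is supported in $\Kcal$. The energy estimate between $\{t=2\}$ and $\Hcal_2$ gives $(v_0,v_1)=(0,0)$, contrary to the assumption. So there is a closed disc $B\subset\HH$ on which $q>0$.

\subsection{Proof of \eqref{universal}}
The vector $(s/t)\del_t-\del_s$ is tangent to $\Hcal_s$ and has norm at most $1$. By \eqref{frame}, \eqref{Wsharp} and the bound on $\omega$,
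$$
sv=\psi+O(\tau^{-1}),\qquad s\del_sv=\xi+O(\tau^{-1}),\qquad s(s/t)\del_tv=\xi+O(\tau^{-1}).
$$
Hence
\begin{equation}\label{amplitude}
s^2\big(v^2+(\del_sv)^2\big)=2\bar\rho+O(\tau^{-3/2}),\qquad s^2\big(v^2+|(s/t)\del_tv|^2\big)=2\bar\rho+O(\tau^{-3/2}).
\end{equation}
By \eqref{J}, $\limsup_{\tau\to\infty}\sup_y\mu\tau\bar\rho\leq1$, and $\mu\tau\bar\rho\to1$ uniformly on $B$. Every geodesic meets every $\Hcal_s$ with $s\geq2$, and $\tau/\log s\to1$ uniformly. This proves \eqref{universal}.

\subsection{Proof of \eqref{growth} and \eqref{slow}}
In this subsection the lower bounds hold for large $s$, with constants that depend on the solution. Let $B_s\subset\HH$ be the set of directions $z$ at which the geodesics with labels in $B$ meet $\Hcal_s$. Conservation of the flux gives
$$
0<\nu(B)=\int_{B_s}(1+O(\sigma))\,\bar\rho\;d{\rm vol}_\gamma.
$$
So the area of $B_s$ is asymptotic to $\mu\nu(B)\log s$. The set $\{\cosh r\leq k\}$ has area $2\pi(k-1)$. Hence $t/s=\cosh r\gtrsim\log s$ on at least half of $B_s$. On $\Hcal_s$ we have $dx=s^2\cosh r\,d{\rm vol}_\gamma$. By \eqref{amplitude},
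$$
E(s)\gtrsim\frac1{\log s}\int_{B_s}\cosh r\;d{\rm vol}_\gamma\gtrsim\log s.
$$

For the upper bound, let $E_m\approx E$ be the energy with $m^2v^2$ in place of $v^2$. The energy identity gives
$$
\frac{dE_m}{ds}=\int_{\Hcal_s}(s/t)\,\del_t(m^2)\,v^2\,dx\leq\frac{C}{s(\log s)^{3/5}}E_m.
$$
Integrating this inequality completes the proof of \eqref{growth}.

Finally, take a point of $B_s$ with $t/s\gtrsim\log s$, and follow its geodesic for an $S$-interval of length $2\pi$. By \eqref{KG}, $\del_S\psi=\xi$ and $\del_S\xi=-\psi+O(S^{-1})$. So $|\psi|\gtrsim(\log s)^{-1/2}$ somewhere in this interval. By \eqref{drift}, $t/s$ changes only by a bounded factor. At that point $t|v|\gtrsim\sqrt{\log s}$. Since $t\leq s^2$ on the support of $v$, this proves \eqref{slow}. \qed

\appendix
\section{Proof of Lemma \ref{lem-eq}}
The Hessians of a function for $g=e^{2\varphi}\eta$ and for $\eta$ are related by
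\begin{equation}\label{hess1}
{\rm Hess}_gH=\del^2H-\del\varphi\otimes\del H-\del H\otimes\del\varphi+g(\del\varphi,\del H)\,g.
\end{equation}
In the coordinates $(\tau,y)$ we have $g=S^2(-d\tau^2+h)$, and the shape operator of the slices is $S^{-1}({\rm Id}+\kappa)$. Hence
\begin{equation}\label{hess2}
\begin{gathered}
({\rm Hess}_gH)_{00}=H''-H',\qquad ({\rm Hess}_gH)_{0i}=\nabla_iH'-\nabla_iH-\kappa_i^k\nabla_kH,\\
({\rm Hess}_gH)_{ik}=\nabla_i\nabla_kH-(h+\kappa)_{ik}H'.
\end{gathered}
\end{equation}
The $g$-trace of \eqref{hess1} is $m^{-2}\Box H=-\tr_g{\rm Hess}_gH+g(\del\varphi,\del H)$. With \eqref{hess2} this gives \eqref{L}.

The Klein-Gordon equation is $Lv+S^2v=0$. Substituting $v=\psi/S$, we get
$$
\psi''-\psi'+\vartheta(\psi'-\psi)-\Delta\psi+\nabla\varphi\cdot\nabla\psi+S^2\psi=0.
$$
This is \eqref{KG}, because $S\xi'=\psi''-\psi'$. Next, $S^2m^{-2}Q_0(v,v)=(v')^2-|\nabla v|^2$, which gives the formula for $Lu$. By the chain rule $L\varphi=f+\Qcal$. This proves \eqref{wave}. By \eqref{hess1}, the components of $\Acal$ and ${\rm Hess}_g\varphi$ differ by terms $\Qcal$. So \eqref{A} follows from \eqref{hess2} and \eqref{wave}.

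Since $\eta$ is flat, the Schouten tensor of $g$ is $-\Acal$. That is,
\begin{align*}
g\big({\rm Rm}(X_1,X_2)X_3,X_4\big)={}&\Acal(X_1,X_3)g(X_2,X_4)+\Acal(X_2,X_4)g(X_1,X_3)\\
&-\Acal(X_2,X_3)g(X_1,X_4)-\Acal(X_1,X_4)g(X_2,X_3).
\end{align*}
Let $\mathbf k=S^{-1}({\rm Id}+\kappa)$, and let ${\rm sec}$ be the sectional curvature of $g$ on the tangent planes of the slices. The Riccati, Codazzi and Gauss equations are
\begin{gather*}
\del_S\mathbf k+\mathbf k^2=-{\rm Rm}(\cdot,\del_S)\del_S,\qquad
(\nabla_{X_1}\mathbf k)X_2-(\nabla_{X_2}\mathbf k)X_1={\rm Rm}(X_1,X_2)\del_S,\\
S^{-2}K={\rm sec}-\det\mathbf k.
\end{gather*}
Inserting the curvature formula gives \eqref{riccati} and \eqref{GC}. Finally, the trace of \eqref{riccati} is
$$
\theta'+\theta=2(\varphi''-\varphi')-(\Delta\varphi-2\varphi')+\Qcal=\varphi''-\varphi'+f+\Qcal.
$$
Subtracting $\varphi''+\varphi'$ from both sides gives \eqref{ray}. \qed

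\begin{thebibliography}{99}
\bibitem{BKM} J.~T. Beale, T. Kato, A. Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, Comm. Math. Phys. 94 (1984).
\bibitem{BLL} A.~L. Bertozzi, T. Laurent, F. L\'eger, Aggregation and spreading via the Newtonian potential: the dynamics of patch solutions, Math. Models Methods Appl. Sci. 22 (2012).
\bibitem{BGP} F. Bouchut, F. Golse, C. Pallard, Classical solutions and the Glassey-Strauss theorem for the 3D Vlasov-Maxwell system, Arch. Ration. Mech. Anal. 170 (2003).
\bibitem{CK} D. Christodoulou, S. Klainerman, The global nonlinear stability of the Minkowski space, Princeton University Press, 1993.
\bibitem{DMY} S. Dong, Y. Ma, X. Yuan, Asymptotic behavior of 2D wave-Klein-Gordon coupled system under null condition, arXiv:2202.08139.
\bibitem{DW} S. Dong, Z. Wyatt, Two dimensional wave-Klein-Gordon equations with semilinear nonlinearities, arXiv:2011.11990.
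\bibitem{DM} S. Duan, Y. Ma, Global solutions of wave-Klein-Gordon system in two spatial dimensions with strong couplings in divergence form, arXiv:2010.08951.
\bibitem{GSch} R. Glassey, J. Schaeffer, The relativistic Vlasov-Maxwell system in two space dimensions, Parts I and II, Arch. Ration. Mech. Anal. 141 (1998).
\bibitem{GS} R. Glassey, W. Strauss, Singularity formation in a collisionless plasma could occur only at high velocities, Arch. Ration. Mech. Anal. 92 (1986).
\bibitem{Ham} R.~S. Hamilton, Three-manifolds with positive Ricci curvature, J. Differential Geom. 17 (1982).
\bibitem{Held} A. Held, Global stability of ghostly field theories: Classical scattering in $(N+1)$ dimensions, arXiv:2509.18049.
\bibitem{IP} A.~D. Ionescu, B. Pausader, On the global regularity for a wave-Klein-Gordon coupled system, Acta Math. Sin. (Engl. Ser.) 35 (2019).
\bibitem{Ka} S. Katayama, Global existence for coupled systems of nonlinear wave and Klein-Gordon equations in three space dimensions, Math. Z. 270 (2012).
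\bibitem{Kl} S. Klainerman, Global existence of small amplitude solutions to nonlinear Klein-Gordon equations in four space-time dimensions, Comm. Pure Appl. Math. 38 (1985).
\bibitem{LM} P.~G. LeFloch, Y. Ma, The global nonlinear stability of Minkowski space for self-gravitating massive fields. The wave-Klein-Gordon model, Comm. Math. Phys. 346 (2016).
\bibitem{Ma} Y. Ma, Global solutions of nonlinear wave-Klein-Gordon system in two spatial dimensions: A prototype of strong coupling case, arXiv:2008.10023.
\bibitem{McK} H.~P. McKean, An upper bound to the spectrum of $\Delta$ on a manifold of negative curvature, J. Differential Geom. 4 (1970).
\bibitem{Shatah} J. Shatah, Normal forms and quadratic nonlinear Klein-Gordon equations, Comm. Pure Appl. Math. 38 (1985).
\bibitem{Stingo} A. Stingo, Global existence of small amplitude solutions for a model quadratic quasi-linear coupled wave-Klein-Gordon system in two space dimension, with mildly decaying Cauchy data, arXiv:1810.10235.
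\bibitem{WY} J. Wang, W. Yuan, Global stability of the open Milne spacetime, arXiv:2307.04405.
\bibitem{Wang} Q. Wang, An intrinsic hyperboloid approach for Einstein Klein-Gordon equations, J. Differential Geom. 115 (2020).
\end{thebibliography}

\end{document}
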